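# Pack, Remove, Reserve: Randomization and General Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Komm, Skodinis, Stocker and Whittington determined the deterministic competitive ratio of online proportional knapsack with reservation cost $\alpha$ and removal cost $\beta$. They left open the randomized problem and the problem with general values. We determine the exact randomized ratio on the whole parameter range of their theorem. For general values, we show that a competitive deterministic algorithm exists if and only if $\alpha(1+\min\{1,\beta\})<1$. We determine the optimal ratio up to an absolute constant factor throughout this region, and exactly in an explicit strip along its frontier. For general values with size-proportional costs, the ratio is exactly 2, even if removal is free.

## 1. Model, previous work and results

Items with size $s\in(0,1]$, value $v>0$ and *density* $v/s$ arrive online. A set is *feasible* if its total size is at most 1. On arrival, an item is packed, reserved or rejected. The packed set must always be feasible. Packed items may be removed, and reserved items may be packed, at any time, including after the input has ended. Rejected and removed items are lost. For $\alpha,\beta\ge0$,
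$$\text{gain}=v(\text{final knapsack})-\alpha\, v(\text{items ever reserved})-\beta\, v(\text{removed items}).$$

An algorithm is *$c$-competitive* if $\mathrm{opt}\le c\cdot\text{gain}$ on every input. For randomized algorithms we use the expected gain against an oblivious adversary. In the *proportional* problem, $v=s$ for all items. We write $c_{\rm det}$ and $c_{\rm rand}$ for its optimal deterministic and randomized ratios. We write $g(\alpha,\beta)$ for the optimal deterministic ratio with general values.

### Best previous results

**Proportional problem.** The main theorem of [1] determines $c_{\rm det}$ for $\alpha\ge0$ and $\beta>0$. For $\alpha,\beta>0$, it gives $c_{\rm det}=2$ if $\alpha\le\frac14$, or $\beta\le\frac12$, or $\alpha+\beta\le1$. Otherwise $c_{\rm det}>2$, and the ratio is unbounded as the costs grow. For $\beta=0<\alpha$, the ratio was determined in [3] and is at least $3/2$.

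There is a 2-competitive algorithm that uses one random bit and neither reservation nor removal [4, 5]. With free removal alone, the randomized ratio lies between about $1.27$ [10] and $10/7$ [5].

**General values.** Removal alone admits no competitive deterministic algorithm, even when it is free [6]. For reservation alone, Burjons and Gehnen [2] showed that the ratio is finite only for $\alpha<\frac12$, where it lies between
$$\frac{2\left(1-\alpha+\sqrt{\alpha(2-3\alpha)}\right)}{(1-2\alpha)^2}\qquad\text{and}\qquad\min_{m>4\alpha/(1-2\alpha)}\frac{2m+2}{1-2\alpha-4\alpha/m}.\tag{1}$$
The quotient of these bounds tends to 8 as $\alpha\to\frac12$. They also proved that the optimal ratio is 2 for every $\alpha>0$ when reservation costs are proportional to size and an additive constant is allowed.

The conclusion of [1] asks for which costs randomization helps. For general values, it asks whether removal can extend the competitive range or push the ratio below 2. We answer all three questions.

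### New results

**Theorem 1.** For all $\alpha,\beta>0$, $c_{\rm rand}(\alpha,\beta)=2$. Over all $\alpha,\beta\ge0$, we have $c_{\rm rand}<c_{\rm det}$ exactly when
$$\beta=0<\alpha\qquad\text{or}\qquad\left(\alpha>\tfrac14,\ \ \beta>\tfrac12,\ \ \alpha+\beta>1\right).$$

The new part of Theorem 1 is the lower bound.

For general values, put
$$b=\min\{1,\beta\},\quad \delta_R=1-2\alpha,\quad \delta_P=1-\alpha(1+\beta),\quad \delta=\max\{\delta_R,\delta_P\}=1-\alpha(1+b).$$

**Theorem 2.** Let $\alpha>0$ and $\beta\ge0$. If $\delta\le0$, then $g=\infty$. If $\delta>0$, define $\Lambda\ge1$ by $\Lambda^\Lambda=1/\delta$. Then
$$\frac1{35}\left(\frac b{\delta^2}+\frac\Lambda\delta\right)\le g(\alpha,\beta)\le112\left(\frac b{\delta^2}+\frac\Lambda\delta\right).$$
Moreover, for $\alpha<\frac12$, reservation alone achieves the ratio $2/(1-\sqrt{2\alpha})^2$.

Thus, for $\frac12\le\alpha<\frac1{1+\beta}$, the two mechanisms together give a finite ratio although neither does alone. The last statement improves the upper bound in (1) for every $\alpha\in(0,\frac12)$.

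To state the exact result, let
$$\Phi(d,y,\gamma)=\left(\frac{\sqrt\gamma+\sqrt{\gamma+dy}}{d}\right)^2$$
for $d>0$, and let $\Phi=\infty$ for $d\le0$. Define
$$c_R=\Phi(\delta_R,2,\alpha),\qquad c_P=\Phi(\delta_P,2+\beta,\beta),\qquad c_M=\Phi\big(\delta_P,2+\beta,\alpha(1+\beta)^2\big),$$
and $c^*=\min\{c_R,c_P,c_M\}$.

**Theorem 3.** For all $\alpha,\beta>0$, $g(\alpha,\beta)\ge c^*$. Equality holds in each of the following cases.

- **(R)** $c^*=c_R$ and $0.48\le\alpha<\frac12$. The optimal algorithm uses no removal.
- **(P)** $c^*=c_P<\infty$, $\beta\le1$, and $\beta(1-\delta)\ge\delta\,(5+3\ln(1/\delta))$.

Comparing the arguments of $\Phi$ shows that $c^*=c_R$ if $\beta\ge1$, that $c_P\le c_M$ if $\alpha\ge\frac14$, and that $c^*=c_P$ if $\alpha\ge\frac12$. So Theorem 3 determines $g$ in a neighbourhood of every point with $\delta=0$ and $\beta>0$. Since $c_R$ is the lower bound in (1), case (R) also closes the gap in (1) for $\alpha\ge0.48$.

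For fixed $\beta$ and $\delta\to0$, Theorems 2 and 3 give
$$g\sim\frac2{\delta^2}\ \ (\beta\ge1),\qquad g\sim\frac{4\beta}{\delta^2}\ \ (0<\beta<1),\qquad g=\Theta\!\left(\frac{\log(1/\delta)}{\delta\log\log(1/\delta)}\right)\ \ (\beta=0).$$

**Theorem 4.** Consider general values with reservation cost $\alpha s$ and removal cost $\beta s$, and allow an additive constant in the definition of competitiveness. For all $\alpha>0$ and $\beta\ge0$, the optimal deterministic ratio is 2.

Here too, the new part is the lower bound.

**Borrowed ideas.** Section 2 randomizes the input used for the deterministic bound of 2 in [1]. Playing large items against tiny ones comes from [6, 2], and geometrically growing acceptance thresholds appear in [7, 2]. The size rounding in Section 6 is a dual feasible function as in [8]. Section 7 uses adaptive item sizing as in [9].

## 2. Proof of Theorem 1

Let $\gamma=\min\{\alpha,\beta\}>0$, let $0<\varepsilon<\frac12$, and put $a_j=\frac12+\varepsilon/j$. Choose $J$ uniformly from $\{1,\dots,N\}$ and present $a_1,\dots,a_J,1-a_J$. The optimum is 1.

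Fix a deterministic algorithm. Let $\mathcal A$ be the set of indices of the items it packs or reserves on the input $a_1,\dots,a_N$.

If $J\notin\mathcal A$, no two items that the algorithm can use fit together, so its gain is at most $\frac12+\varepsilon$.

If $J$ is the $t$-th smallest element of $\mathcal A$, at least $t-1$ packed or reserved items $a_j$ are missing from the final knapsack. Each was reserved or removed, so the gain is at most $1-(t-1)\gamma/2$. This exceeds $\frac12$ for at most $1+1/\gamma$ values of $t$.

The expected gain is therefore at most $\frac12+\varepsilon+(1+1/\gamma)/N$. By averaging over the random bits, every randomized algorithm obeys this bound for some fixed $J$. Letting $N\to\infty$ and $\varepsilon\to0$ gives $c_{\rm rand}\ge2$, which matches [4, 5].

For $\alpha,\beta>0$, the comparison with $c_{\rm det}$ follows from the results of [1] quoted above. For $\beta=0<\alpha$, we have $c_{\rm rand}\le10/7<3/2\le c_{\rm det}$. For $\alpha=0$, both ratios are 1. ∎

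## 3. Accounting and the crossing lemma

From now on, values are general and algorithms are deterministic. We may assume that reserved items are packed only after the input ends. Postponing their packing keeps the same final knapsack and does not increase any cost.

An item is *accepted* if it is packed or reserved on arrival. It is *available* if it is accepted and has not been removed. Give each accepted item of value $v$ a *charge* and a *worth*:

| | charge | worth |
|---|---|---|
| packed on arrival | $\beta v$ | $(1+\beta)v$ |
| reserved on arrival | $\alpha v$ | $v$ |

The gain equals the worth of the final knapsack minus the total charge. So if the input ends now, the best attainable gain is
$$\Gamma=(\text{largest worth of a feasible set of available items})-(\text{total charge}).$$
A *step* consists of one arrival and all actions taken before the next. A $c$-competitive algorithm satisfies $0<\mathrm{opt}\le c\Gamma$ after every step.

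The inputs in Section 4 consist of *blocks* and *grains*. They are built so that an accepted block never fits together with another accepted item. Let $U$ be the largest worth of an available block, or 0 if there is none. Let $Q$ be the largest worth of a feasible set of available grains. A step is a *crossing* if $Q<U$ before it and $Q\ge U$ after it.

**Lemma 5.** Consider a crossing. Let $x$ be a block attaining $U$ before the step, and let $V$ be its value. Let $\varepsilon$ be the value of the arriving item if it is a grain, and 0 otherwise. There is a feasible set $X$ of grains, available before the step, whose packed and reserved parts have values $p$ and $r$ satisfying the following.

1. If $x$ was packed, then $p=0$ and $r\le(1+\beta)V$. If $x$ was reserved, then $(1+\beta)p+r\le V$.
2. After the step, $\Gamma\le p+(1-\alpha)r+\varepsilon-C$. Here $C$ is the total charge of the earlier items outside $X$.
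3. After the step, $\Gamma\le\max\{\delta,0\}(p+r)+\varepsilon-\alpha Z$. Here $Z$ is the total value of the earlier reserved items outside $X\cup\{x\}$.

*Proof.* Take a set attaining $Q$ after the step and delete the arriving item to obtain $X$. The worth $(1+\beta)p+r$ of $X$ is less than the worth of $x$. If $x$ was in the knapsack, no grain was. This proves (1).

Worth minus charge is $v$ for a packed item and $(1-\alpha)v$ for a reserved item. This proves (2).

For (3), note that $C$ is at least $\alpha Z$ plus the charge of $x$. If $x$ was packed, (1) gives $(1-\alpha)r-\beta V\le\delta_Pr/(1+\beta)$. If $x$ was reserved, (1) gives $p+(1-\alpha)r-\alpha V\le\delta_Pp+\delta_Rr$. ∎

**Forcing a crossing.** Suppose that $Q<U$ and the algorithm is $c$-competitive. Present up to $N$ grains of value $\varepsilon$ that all fit together, where $N\varepsilon>cU$. Then a crossing must occur. Otherwise $\Gamma$ stays at most the initial value of $U$, while $\mathrm{opt}$ reaches $N\varepsilon$.

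## 4. Lower bounds for general values

### 4.1 The case $\delta\le0$

Suppose an algorithm is $c$-competitive. Present a block of size 1 and value 1. Since $\Gamma>0$, we then have $Q=0<U$. Force a crossing with grains of value $\varepsilon<1/c$. Lemma 5(3) gives $1\le\mathrm{opt}\le c\varepsilon$, a contradiction. Hence $g=\infty$.

### 4.2 The bound $g\ge c^*$

Let $\alpha,\beta>0$. For $c,y>0$, the condition $c\ge\Phi(d,y,\gamma)$ is equivalent to $cd-y\ge2\sqrt{c\gamma}$. Therefore
$$\begin{aligned}
c\ge c_R&\iff c(1-\alpha)-1\ge(1+\sqrt{c\alpha})^2,\\
c\ge c_M&\iff (c-1)/(1+\beta)\ge(1+\sqrt{c\alpha})^2,\\
c\ge c_P&\iff(1+\beta)\big(c(1-\alpha)-1\big)\ge(1+\sqrt{c\beta})^2.
\end{aligned}\tag{2}$$
Suppose an algorithm is $c$-competitive with $c<c^*$. Then all three inequalities fail. Choose $q>1$ so that they still fail when their right-hand sides are multiplied by $q^{-3}$.

**The input.** Put $\varepsilon=(1-1/q)/c$, and fix an integer $\ell$ with $\ell\min\{\alpha,\beta\}>1+\beta$. Let $J$ be large, and choose an integer $N$ with $N\varepsilon>c(1+\beta)q^J$.

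For each *level* $j=0,\dots,J$, present $\ell$ blocks of value $q^j$. The $t$-th block overall has size $1-\eta_t$, where $0<\eta_t<\frac12$ and $\eta_{t+1}>N\eta_t$.

Let $C_j$ be the total charge after level $j$. Since $\Gamma>0$,
$$C_j<(1+\beta)q^j.\tag{3}$$
By the choice of $\ell$, every level thus contains a rejected block.

**What a rejection implies.** Consider the moment after a block of value $z=q^j$ and size $1-\eta_t$ is rejected. Let $C\le C_j$ be the total charge at that moment. We have $Q=0<U$.

The input could instead continue with up to $N$ grains of size $\eta_t/N$ and value $\varepsilon$. All of them fit together with the rejected block, and none fits with an accepted block. They force a crossing, at which Lemma 5(2) gives
$$z+p+r\le\mathrm{opt}\le c\big(p+(1-\alpha)r+\varepsilon-C\big).$$
Let the block $x$ of Lemma 5 have value $V=q^i$ and charge $\gamma V$, where $\gamma\in\{\alpha,\beta\}$. Using $c\varepsilon\le(1-1/q)z$, then Lemma 5(1) and the choice of $q$, we obtain
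$$\frac zq+cC\le(c-1)p+\big(c(1-\alpha)-1\big)r\le q^{-3}(1+\sqrt{c\gamma})^2\,V.\tag{4}$$
In particular, $i\ge j-\Delta$ for an integer $\Delta\ge0$ that does not depend on $j$ or $J$. Since $C_j\ge\gamma V$, we get $C_j\ge h_0q^{j+1}$ for all $j$, where $h_0=\min\{\alpha,\beta\}\,q^{-\Delta-1}$.

**Bootstrapping.** Suppose that $h>0$ and $C_j\ge hq^{j+1}$ for all $j\ge j_0$. Take $j\ge j_0+\Delta+1$. Then $i-1\ge j_0$, so
$$C\ge C_{i-1}+\gamma V\ge(h+\gamma)V.$$
By Cauchy–Schwarz, $(1+\sqrt{c\gamma})^2\le(h+\gamma)(1/h+c)$. Hence (4) yields $z/q+cC\le q^{-3}(1/h+c)\,C$, and so
$$C_j\ge C\ge hq^2z=(qh)\,q^{j+1}.$$
The constant $h$ thus improves by a factor $q$ every $\Delta+1$ levels. For large $J$ this contradicts (3). Hence $g\ge c^*$. ∎

For $d>0$ we have $\Phi(d,y,\gamma)\ge(2\gamma+dy)/d^2$. For $c_R$, $c_P$ and $c_M$, when finite, this numerator is at least $1$, $2\beta$ and $2$ respectively, and $d\le\delta$. Hence, for $\delta>0$,
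$$g\ge b/\delta^2.\tag{5}$$
This holds trivially for $\beta=0$ as well.

### 4.3 The bound $g\ge\Lambda/(34\delta)$

Let $\delta>0$. If $\beta\ge1$, the bound follows from (5) and $\Lambda\le1/\delta$. If $\alpha<\frac14$, then $\delta>\frac12$ and $\Lambda<2$, so it follows from $g\ge1$. Assume therefore that $\beta\le1$ and $\alpha\ge\frac14$.

Fix a $c$-competitive algorithm and put $k=\lceil c\delta\rceil$. All blocks in this subsection have size 1.

Whenever $Q<U$, there are an accepted block $x$, of value $V$, and a feasible set $X$ of grains such that
$$\mathrm{opt}\le c\,(2\delta V-\alpha Z),\tag{6}$$
where $Z$ is the value of the items reserved so far outside $X\cup\{x\}$. To see this, consider a continuation that forces a crossing with grains of value $\varepsilon$. Apply Lemma 5(3), use $p+r\le2V$, and drop the new grains from $X$ and $Z$. There are only finitely many resulting pairs $(x,X)$, so we can let $\varepsilon\to0$.

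**The input.** Let $B_i=(8k)^i$. Grains have size $\zeta=1/(8kN)$, where $N>c$ is an integer. A *batch* consists of equal grains of total size 1.

Round $i$, for $i=0,\dots,16k-1$, begins with a block of value $B_i$. It continues with batches of densities $B_i,2B_i,4B_i,\dots$. The round ends as soon as the grains accepted in it have total size $1/(8k)$. After the last round, present one block of value $B_{16k}$.

After the first step, $Q<U$. Then (6) gives $c\delta\ge\frac12$, and hence $k\le2c\delta$.

**Claim.** No crossing occurs, and round $i$ ends without using a density above $4kB_i$.

Assume the claim for the rounds before $i$. Consider a step of round $i$ whose item has density $d\ge B_i$. The block of this round or the preceding complete batch shows that $\mathrm{opt}\ge d/2$. The accepted grains have total value at most
$$\frac d{8k}+\sum_{l<i}\frac{4kB_l}{8k}\le\frac d{8k}+\frac{B_i}{8k}\le\frac d{4k}.$$
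At a crossing, Lemma 5(3) would give $\mathrm{opt}\le k\cdot\frac d{4k}+c\zeta d<d/2$, which is impossible. The same argument covers the final block.

So $Q<U$ persists, and (6) gives $\mathrm{opt}\le2kB_i$ throughout round $i$. Consequently no batch of density above $2kB_i$ is completed. This proves the claim.

Now apply (6) after the final block. Since $\mathrm{opt}\ge B_{16k}>2kB_{16k-1}$, the block $x$ must be the final one. We show that $Z\ge1$.

If an earlier block was reserved, it counts towards $Z$, so $Z\ge1$. Otherwise, $U>0$ means that the knapsack contained a block after every step of every round. Then all accepted grains were reserved. They have total size 2 and density at least 1, so again $Z\ge1$.

Thus (6) gives $2\delta(8k)^{16k}>\alpha\ge\frac14$. It follows that $1/\delta<(17k)^{17k}$, and so $\Lambda<17k\le34c\delta$. ∎

Together with (5), this proves the lower bound in Theorem 2.

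## 5. The upper bounds in Theorem 2

Both algorithms in this section use the same rule, with a parameter $m>0$:

> Accept an item if and only if its density exceeds $mT$, where $T$ is the total value accepted so far.

In the analyses, $T$ denotes the final total. Rejected items have density at most $mT$, so $\mathrm{opt}\le(m+1)T$.

### 5.1 Reservation alone

Let $\alpha<\frac12$. Reserve every accepted item, and finally pack a best feasible subset. Let $A$ be its value. We claim that
$$T\le(2+2/m)A\qquad\text{and}\qquad\mathrm{opt}\le(2m+2)A.$$

This is clear if all reserved items fit. Otherwise, sort them by decreasing density. Let $G$ be the longest feasible prefix, and let the next item $y$ have density $d$. Put $E=\sum\max\{v-ds,0\}$, summed over the reserved items. Then
$$d+E=v(G)+d\,(1-s(G))\le v(G)+v(y)\le2A.$$

Among the reserved items outside $G$, consider the last to arrive. It has value at most $A$ and density at most $d$. Since it was accepted, the others have total value less than $d/m$. Hence $T\le2A+d/m\le(2+2/m)A$.

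Rejected items have density at most $mT\le2mA+d$. Therefore $\mathrm{opt}\le2mA+d+E\le(2m+2)A$, proving the claim.

The ratio is thus at most $(2m+2)/(1-2\alpha-2\alpha/m)$ whenever the denominator is positive. Taking $m=\sqrt{2\alpha}/(1-\sqrt{2\alpha})$ gives
$$g\le\frac2{(1-\sqrt{2\alpha})^2}\le\frac8{\delta_R^2}.$$
This proves the last statement of Theorem 2, and the upper bound for $\beta\ge1$.

### 5.2 Both mechanisms

Let $\beta\le1$ and $\delta=\delta_P>0$. Put $k=\lceil\max\{\Lambda,2\beta/\delta\}\rceil$ and $m=6k$. Call an accepted item *big* if its size exceeds $\frac12$. Treat each accepted item by the first rule that applies.

1. If it is big, empty the knapsack and pack it.
2. If the knapsack holds a big item of value $V$, and the total accepted value including the new item is at most $4V$, reserve the new item.
3. Otherwise remove the big item, if there is one, and pack the new item. Remove the oldest packed items as necessary to make room.

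At the end, choose the best final packing. We show that the gain is at least $\delta T/8$.

Let $V$ be the value of the last big item, or 0 if there is none. Let $P$ be the set of items treated by rule 3 since then (or since the start). Let $Y$ be the total reserved value.

**Case $s(P)>\frac12$.** The knapsack holds a suffix of the accepted sequence. This suffix has size above $\frac12$, because the items of $P$ have size at most $\frac12$ and are removed only when necessary. Let $T'$ be the value accepted before the suffix. The acceptance rule gives $T-T'\ge3kT'\ge3T'$. All costs together are at most $T'$. So the gain is at least $T-2T'\ge T/2$.

**Case $s(P)\le\frac12$.** All of $P$ is in the knapsack. We use two observations.

- The items reserved while a big item of value $V'$ is held have total value at most $3V'$ and density above $6kV'$. Their total size is therefore at most $1/(2k)$.
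- The value of each big item exceeds $3k$ times the total value accepted before it.

By the first observation, the items reserved since the $k$-th last big item fit together with $P$. (Take all reserved items if there are fewer than $k$ big items.) By the second, the remaining reserved items have total value at most $V(3k)^{-k}\le\delta V/3$. Also, the removal costs of items older than the last big item total at most $\beta V/(3k)\le\delta V/6$. So the algorithm can attain the gain
$$\Gamma_1=v(P)+(1-\alpha)Y-\beta V-\delta V/2.$$

If $P$ is empty, the last big item is still packed and $T\le4V$. Keeping that item attains $\Gamma_2=V-\alpha Y-\delta V/2$. The gain is then at least
$$\alpha\Gamma_1+(1-\alpha)\Gamma_2=\delta V/2\ge\delta T/8.$$

If $P$ is nonempty, then $T>4V$. Put $u=v(P)+Y$. We have $u\ge T-\frac43V\ge\frac23T\ge(1+\beta)V$, so
$$\Gamma_1\ge\Big(1-\alpha-\frac\beta{1+\beta}\Big)u-\frac{\delta V}2=\frac{\delta u}{1+\beta}-\frac{\delta V}2\ge\frac{\delta T}3-\frac{\delta T}8\ge\frac{\delta T}8.$$

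The ratio is therefore at most $8(6k+1)/\delta\le56k/\delta\le112(\Lambda+\beta/\delta)/\delta$. This completes the proof of Theorem 2. ∎

## 6. An exactly optimal algorithm

We now prove the upper bound in Theorem 3.

### 6.1 Parameters

Let $c=c^*$. In case (R), put $\gamma=\alpha$ and $\omega=1$. In case (P), put $\gamma=\beta$ and $\omega=1+\beta\le2$. Define
$$m=\sqrt{c\gamma},\qquad K=c\alpha,\qquad D=(m+1)^2/\omega.$$
The relevant line of (2) holds with equality, which says that
$$c=D+K+1.\tag{7}$$

Put $n=m$ in case (R), and $n=\alpha(1+\beta)m=(1-\delta)m$ in case (P). We need
$$n\le m,\qquad mn\le\omega K,\qquad n\ge1+3\ln(2K+2).\tag{8}$$
The first two inequalities follow from the definitions, using $\beta\le1$ in case (P). We check the third in each case.

- In case (R), $K=m^2$ and $m\ge2\alpha/\delta_R\ge24$. The function $m-1-3\ln(2m^2+2)$ is positive at 24 and increasing from there on.
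- In case (P), $m\ge2\beta/\delta$ and $K\le c_P\le9/\delta^2$. By hypothesis, $n\ge10+6\ln(1/\delta)\ge1+3\ln(20/\delta^2)\ge1+3\ln(2K+2)$.

Let $\sigma=1/n<\frac13$. An item is *tiny* if its size is at most $\sigma$. The *weight* of a non-tiny item of size $s$ is $s$ if $s\le1-\sigma$, and 1 otherwise.

### 6.2 The algorithm

The two classes of items are handled independently.

- **Non-tiny items.** Let $L$ be the total value of the non-tiny items accepted so far. Accept an item of value $v$ and weight $w$ if and only if $v>mLw$. In case (R), reserve it. In case (P), empty the knapsack and pack it.
- **Tiny items.** Let $R$ be the set of tiny items reserved so far, and put $\psi(d)=\sum_{i\in R}\min\{v_i/d,\,s_i\}$. Reserve a tiny item of density $d$ if $\psi(d)<2\sigma$. Otherwise reject it.

At the end, choose a feasible available set of maximum worth $A$. From now on, $L$, $R$ and $\psi$ refer to the end of the input, and $Y=v(R)$. Then
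$$c\cdot\text{gain}=cA-m^2L-KY.\tag{9}$$

### 6.3 Bounding the optimum

Let $\mu$ be the largest $d>0$ with $\psi(d)\ge2\sigma$, or 0 if there is none. Since $\psi$ only grows over time, every rejected tiny item has density at most $\mu$. By continuity,
$$\sum_{i\in R}\min\{v_i,\mu s_i\}=2\sigma\mu.\tag{10}$$
So any set of tiny input items of total size $t$ has value at most
$$\mu t+\sum_{i\in R}\max\{v_i-\mu s_i,0\}=\mu t+Y-2\sigma\mu.$$

Every non-tiny item satisfies $v\le mLw$. For rejected items this follows from the rule. For accepted items it follows from $v\le L$ and $mw\ge m\sigma\ge1$.

If an optimal set contains an item of size above $1-\sigma$, its other items are tiny and have total size below $\sigma$. Its value is then at most $mL+Y-\sigma\mu$. Otherwise its value is at most $\max\{mL,\mu\}+Y-2\sigma\mu$. In both cases,
$$\mathrm{opt}\le M+Y-\sigma\mu,\qquad\text{where }M=\max\{mL,(1-\sigma)\mu\}.\tag{11}$$

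### 6.4 Almost all reserved tiny value fits

Number the items of $R$ by increasing density, $d_1\le d_2\le\cdots$. Let $G$ be the longest feasible suffix in this order, and put $S=v(G)$.

**Lemma 6.** $(K+1)(Y-S)\le\sigma\mu$ and $(1-\sigma)\mu\le nS/2$.

*Proof.* Put $Y_j=v_1+\dots+v_j$. Among items $1,\dots,j$, let $i$ be the last to arrive. When it arrived, $\psi(d_j)\le\psi(d_i)<2\sigma$. Each other item $l\le j$ contributed $v_l/d_j$ to $\psi(d_j)$ at that time. Hence $Y_j-v_i<2\sigma d_j$.

Since $v_i\le\sigma d_j$, we get $Y_j\le3\sigma d_j$. Therefore
$$Y_{j-1}=Y_j-d_js_j\le Y_j\,e^{-s_j/(3\sigma)}.\tag{12}$$

Suppose $G\ne R$, so that $s(G)>1-\sigma$. Let $j$ be the number of items with density at most $\mu$, and let $h$ be the total size of the others. Here $\mu>0$, because $s(R)>1$. By (10), $Y_j=(2\sigma-h)\mu$. In particular $h\le2\sigma$, so all items after $j$ lie in $G$.

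The items of $G$ with index at most $j$ have total size above $1-\sigma-h$. Applying (12) to each of them gives
$$Y-S\le(2\sigma-h)\,\mu\,e^{-(1-\sigma-h)/(3\sigma)}\le2\sigma\mu\,e^{-(n-1)/3}\le\frac{\sigma\mu}{K+1}.$$
The second inequality uses $(1-\frac h{2\sigma})e^{h/(3\sigma)}\le1$, and the third uses (8). The resulting bound also holds when $G=R$. This proves the first assertion.

By (8), $2K\ge mn\ge n$, so $1/(K+1)\le2\sigma$. By (10), $Y\ge2\sigma\mu$. Hence $S\ge2\sigma\mu(1-\sigma)$, which is the second assertion. ∎

### 6.5 The competitive ratio

By (9), (11) and Lemma 6, it suffices to prove
$$(m+1)M+(K+1)S\le cA.\tag{13}$$
Note that $0\le S\le A$.

**Case $M=(1-\sigma)\mu$.** Lemma 6 gives $(m+1)M\le(m+1)^2S/2\le DS$. So (13) follows from (7).

**Case $M=mL>0$.** Let the last accepted non-tiny item have value $V$ and weight $w$. It is available, with worth $\omega V$. Put
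$$\tau=\frac{1-w}2,\qquad\rho=\frac{1-w}{(m+1)w}.$$

We first show that $A\ge\omega V+\tau S$. This is clear if $w=1$. Otherwise the item leaves free space $t=1-w\ge\sigma$. If $G$ fits into this space, we are done. If not, take the items of $G$ by decreasing density until their total size first exceeds $t$. Their value is at least $tS$, since $s(G)\le1$. The last item taken fits into the free space, and so does the set of the preceding ones. One of these two parts has value at least $tS/2=\tau S$.

Next, the acceptance rule gives $V>m(L-V)w$. Thus
$$(m+1)mL\le(m+1)(m+1/w)V=D(1+\rho)\,\omega V\le D(1+\rho)(A-\tau S).$$
So the left-hand side of (13) is at most
$$D(1+\rho)(A-\tau S)+(K+1)S.$$
This expression is affine in $S$, so it suffices to bound it by $cA$ at $S=0$ and at $S=A$.

- At $S=0$: from $w>\sigma$ and (8), we get $D\rho\le(m+1)(n-1)/\omega\le mn/\omega\le K$. The expression is at most $(D+K)A\le cA$.
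- At $S=A$: from $mw\ge1$, we get $1+\rho\le2/(1+w)=1/(1-\tau)$. The expression is at most $(D+K+1)A=cA$.

This proves (13). Together with Section 4.2, it proves Theorem 3. ∎

## 7. Proof of Theorem 4

For every $\varepsilon>0$, Burjons and Gehnen [2] give a $(2+\varepsilon)$-competitive algorithm in this cost model that never removes. It remains to prove the lower bound.

Fix a competitive algorithm and $\varepsilon>0$. Let $v_j=v_0(1+\varepsilon)^j$, and choose $J$ with $v_0\le\varepsilon v_J$. The adversary maintains an open interval, initially $(\frac12,1)$.

For $j=0,\dots,J$, it presents items of value $v_j$ until one is not reserved. Call that item $x_j$. This must happen, because otherwise the costs would grow without bound while the attainable value stays bounded.

The size of each item is the midpoint of the current interval. If the item is reserved, its size becomes the upper endpoint. Otherwise it becomes the lower endpoint. Thus $s(x_0)<s(x_1)<\cdots$, every $x_j$ is smaller than every reserved item, and no two of these items fit together.

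**Some $x_j$ with $j\ge1$ is packed.** End the input immediately with one item of size $1-s(x_{j-1})$ and value $v_j$. The other available items are $x_j$ and the reserved items. All of them are larger than $x_{j-1}$, so the gain is at most $v_j$. But $\mathrm{opt}\ge v_j+v_{j-1}\ge2v_j/(1+\varepsilon)$.

**All of $x_1,\dots,x_J$ are rejected.** End with one item of size $1-s(x_J)$ and value $v_J$. The only available item that can fit with it is $x_0$. So the gain is at most $(1+\varepsilon)v_J$, while $\mathrm{opt}\ge2v_J$.

Taking $v_0$ large makes the additive constant negligible. Letting $\varepsilon\to0$ gives the lower bound 2. ∎

## 8. What remains open

Outside the region of Theorem 3, we have determined $g$ only up to a constant factor. The formula $g=c^*$ cannot hold everywhere. For fixed $\delta$ and $\beta\to0$ we have $c_P\to2/\delta$, whereas $g\ge\Lambda/(34\delta)$, which is larger when $\delta$ is small. The exact randomized ratio of the proportional problem on the line $\beta=0$, which lies outside the main theorem of [1], also remains open.
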